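# A short proof that boundedly many conjugates of large subsets cover a finite simple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill, Lifshitz, Pyber and Szabó proved that a finite simple group $G$ is a product of conjugates of any $M(\delta)$ subsets of size at least $|G|^\delta$. We give a short proof which uses neither the Product Theorem nor any quoted upper bound on character values. We also raise the exponent in their Skew Product Theorem from $3/2-\varepsilon$ to $2-\varepsilon$.

## 1. Introduction

Simple groups are finite and non-abelian, and $A^g=g^{-1}Ag$. We prove the main theorem of Gill, Lifshitz, Pyber and Szabó [GLPS, Theorem 1.3].

**Theorem A.** *For every $\delta>0$ there is an integer $M$ with the following property. If $G$ is a simple group and $A_1,\dots,A_M\subseteq G$ have size at least $|G|^\delta$, then $G=A_1^{g_1}\cdots A_M^{g_M}$ for some $g_1,\dots,g_M\in G$.*

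### Previous work

Theorem A contains the large-set case of the Liebeck–Nikolov–Shalev conjecture [LNS]. Lifshitz's proof of the full conjecture [Li] and Dona's related work [Do] both rely on [GLPS]. I know of no other proof of Theorem A. The proof in [GLPS] uses the following tools.

- **Bounded rank** is quoted from [GPS], which rests on the Product Theorem of Breuillard–Green–Tao and Pyber–Szabó.
- **Growth in large rank** uses the count of small classes in [LSS]. It also uses a result of [GPSS] that combines a Plünnecke inequality with the Liebeck–Shalev theorem.
- **Covering in classical groups** uses the character bounds of Guralnick, Larsen and Tiep [GLT]. A second proof uses Nikolov's theorem, a factorisation of unitriangular matrices, Olson's theorem, and a long count of triples of matrices with prescribed ranks and sum.
- **Covering in alternating groups** uses the Larsen–Shalev character bounds [LaSh], a new variant of them, a bound of Larsen and Tiep, and an estimate for the Witten zeta function.

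### What is new

We keep the plan of [GLPS], which is first to grow and then to cover. Three short arguments replace most of the machinery.

1. One application of Cauchy–Schwarz in $G^m$ gives growth in all simple groups at once, with no division by type or rank (Lemma 3).
2. For classical groups, the matrix count and Olson's theorem are replaced by an average over *all* matrices, which can be computed exactly (Lemma 6).
3. For alternating groups, the character bounds are replaced by a count of invariant colourings (Lemmas 7 and 8).

The proof of Theorem A occupies Sections 2–6. Section 7 is a supplement which improves the exponent $3/2-\varepsilon$ of [GLPS, Theorem 1.6]. Clearly the number $2$ below cannot be increased.

**Theorem B.** *For every $\varepsilon>0$ there is an integer $M$ with the following property. If $A$ is a subset of a simple group $G$ and $|A|\ge2$, then either $|AA^g|\ge|A|^{2-\varepsilon}$ for some $g\in G$, or $G$ is a product of $M$ conjugates of $A$.*

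### Results quoted for Theorem A

We use the classification of finite simple groups, textbook character theory (including Pieri's rule and the hook length formula), and the four results below. Apart from (Gen), they all underlie [GLPS] as well. Rank means untwisted Lie rank, and $D(H)$ is the least degree of a nontrivial irreducible complex character of $H$.

- **(LS)** [LS, Theorem 1.1]. For every $\gamma>0$ there is an integer $t(\gamma)$ such that $X^{t(\gamma)}=G$ whenever $G$ is simple and $X$ is a union of conjugacy classes with $|X|\ge|G|^\gamma$.
- **(Gen)** [AG]. Every simple group is generated by two elements.
- **(Deg)** [LaSe]. There is an absolute constant $c>0$ such that $D(H)\ge|H|^{c/r}$ for every quasisimple group $H$ of Lie type of rank $r$.
- **(Nik)** [Ni, Theorem 1]. A simple classical group of sufficiently large rank $r$ is a product of $200$ conjugates of a subgroup that is a central quotient of some $\mathrm{SL}_n(q)$ with $n\ge r/2$.

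## 2. Reduction to two propositions

We use three elementary facts. Here $X$ and $Y$ are subsets of a finite group $H$.

- **(F1)** Some $g\in H$ satisfies $|gX\cap Y|\ge|X||Y|/|H|$, by averaging.
- **(F2)** If $|X|>|H|/2$, then $XX=H$.
- **(F3)** Two independent copies of a random variable with at most $R$ values coincide with probability at least $1/R$, by Cauchy–Schwarz.

A *skew product* of nonempty sets $A_1,\dots,A_k\subseteq G$ is a set $g_0A_1g_1A_2\cdots A_kg_k$ with all $g_i\in G$. It is a right translate of a product of conjugates of $A_1,\dots,A_k$, in that order. So it suffices to find a skew product equal to $G$.

A skew product of skew products of consecutive blocks is a skew product of the whole sequence. We may also shrink or omit some of the sets, since the resulting skew products lie in skew products of the original sequence.

**Proposition 1 (growth).** *For all $\delta,\eta>0$ there is $M_1$ such that, in every sufficiently large simple group $G$, any $M_1$ sets of size at least $|G|^\delta$ have a skew product of size at least $|G|^{1-\eta}$.*

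**Proposition 2 (covering).** *There are absolute constants $\eta_0>0$ and $M_0$ such that every sufficiently large simple group $G$ is a skew product of $M_0$ copies of any subset $A$ with $|A|\ge|G|^{1-\eta_0}$.*

*Proof of Theorem A.* Let $G$ be large in terms of $\delta$. Apply Proposition 1, with $\eta=\eta_0/M_0$, to $M_0$ consecutive blocks of $M_1$ sets. This gives skew products $P_1,\dots,P_{M_0}$ of size at least $|G|^{1-\eta}$. By (F1), suitable left translates of the $P_i$ have an intersection $A$ of size at least $|G|^{1-\eta_0}$. By Proposition 2, $G$ is a skew product of $P_1,\dots,P_{M_0}$, and hence of the original sets.

Only groups of bounded order remain. Let $P\ne\emptyset$, and let $a\neq a'$ lie in $A_i$. If $|PgA_i|=|P|$ for every $g$, then $Pga=Pga'$ for every $g$. So $P$ is invariant under right multiplication by all conjugates of $a'a^{-1}$, and $P=G$. Thus each new set can be made to enlarge the product until it equals $G$, and $|G|$ sets suffice. ∎

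## 3. Growth

It is shown in [GLPS, §3] that a set which fails to grow has a translate that is dense in a conjugacy class. Working in $G^m$, we find one class that serves $m$ different sets simultaneously.

**Lemma 3.** *Let $G$ be a finite group, let $m\ge1$, and put $E=\{x\in G:(x^G)^m\ne G\}$. Let $Q_1,\dots,Q_m,B\subseteq G$ have size $N\ge1$, and let $K\ge1$ satisfy $2K^m|E|\le N$. Then $Q_1,\dots,Q_m,B$ have a skew product of size at least*
$$\min\{KN,\ |G|/(2K^m)\}.$$

*Proof.* We may assume that $|Q_igB|\le KN$ for all $i$ and $g$. Choose $q_i,q_i'\in Q_i$, $b,b'\in B$ and $g_i\in G$ uniformly and independently. Define class functions
$$f_i(x)=\Pr[\,q_ig_ixg_i^{-1}\in Q_i\,].$$
For fixed $g_1,\dots,g_m$, the tuple $(q_ig_ib)_{i\le m}$ takes at most $(KN)^m$ values. By (F3),
$$(KN)^{-m}\le\Pr[\,q_ig_ib=q_i'g_ib'\text{ for all }i\,]=N^{-m}\,\mathbb E\prod_{i=1}^m f_i(bb'^{-1}).$$
The equality holds because the $m$ events are independent given $b$ and $b'$. We also have $\Pr[bb'^{-1}\in E]\le|E|/N\le1/(2K^m)$. So some $x\notin E$ satisfies $\prod_if_i(x)\ge1/(2K^m)$.

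The random sets $T_i=g_i^{-1}q_i^{-1}Q_ig_i$ are independent, and $T_i$ contains any given conjugate of $x$ with probability $f_i(x)$. Every element of $G$ is a product of $m$ conjugates of $x$, so it lies in $T_1\cdots T_m$ with probability at least $1/(2K^m)$. Hence $\mathbb E|T_1\cdots T_m|\ge|G|/(2K^m)$. ∎

*Proof of Proposition 1.* We may assume that $\eta\le\delta/2$. In the notation of (LS), put $s=t(\delta/2)$ and $m=t(1/(2s))$. Let $E$ be as in Lemma 3.

We first show that $|E|<|G|^{\delta/2}$. By (LS), elements of $E$ have class size less than $|G|^{1/(2s)}$. Since $|(xy)^G|\le|x^G||y^G|$, elements of $E^s$ have class size less than $|G|^{1/2}$. By (Gen), some $x,y$ generate $G$. Their centralisers meet trivially, so $|x^G||y^G|\ge|G|$. Therefore $E^s\ne G$, and (LS) gives $|E|<|G|^{\delta/2}$.

Define $K$ by $2K^m=|G|^\eta$. Then $2K^m|E|\le|G|^\delta$, and $K\ge|G|^{\eta/(2m)}$ when $G$ is large. By Lemma 3 and induction on $i$, any $(m+1)^i$ sets of size at least $|G|^\delta$ have a skew product of size at least $\min\{K^i|G|^\delta,|G|^{1-\eta}\}$. Take $i=\lceil2m/\eta\rceil$. ∎

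## 4. Counting collisions

All cases of Proposition 2 use the following form of the generalised Frobenius formula of [GLPS, §4].

**Lemma 4.** *Let $B$ be a nonempty subset of a finite group $H$, and let $\Gamma\le\operatorname{Aut}H$ contain the inner automorphisms. For independent uniform $a,b\in B$ and $\gamma\in\Gamma$, put*
$$\sigma=(ba^{-1})^\gamma,\qquad p(\chi)=\frac{\mathbb E\chi(\sigma)}{\chi(1)},\qquad Z_k=\sum_{\chi\in\operatorname{Irr}H}\chi(1)^2p(\chi)^k .$$
*Then $p(\chi)\ge0$ for all $\chi$, and $Z_1=|H|/|B|$. For every $k\ge1$ there are $\gamma_1,\dots,\gamma_k\in\Gamma$ with*
$$|B^{\gamma_1}\cdots B^{\gamma_k}|\ge|H|/Z_k .$$

*Proof.* Let $\rho$ be a unitary representation affording $\chi\in\operatorname{Irr}H$. Given $\gamma$, the mean of $\chi(\sigma)$ is $\operatorname{tr}(TT^*)\ge0$, where $T=\mathbb E_b\,\rho(b^\gamma)$. So $p(\chi)\ge0$. The law of $\sigma$ is invariant under conjugation, so $\mathbb E\rho(\sigma)=p(\chi)I$ by Schur's lemma.

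Take independent copies $(a_i,b_i,\gamma_i)$ of $(a,b,\gamma)$, with corresponding elements $\sigma_i$. Put $z_0=1$ and
$$z_k=(a_1^{\gamma_1}\cdots a_k^{\gamma_k})^{-1}\,b_1^{\gamma_1}\cdots b_k^{\gamma_k}.$$
Then $z_k$ is conjugate to $z_{k-1}\sigma_k$, and $\sigma_k$ is independent of $z_{k-1}$. By induction, $\mathbb E\chi(z_k)=\chi(1)p(\chi)^k$. Decomposing the regular character now gives $\Pr[z_k=1]=Z_k/|H|$.

For $k=1$ this probability is $1/|B|$. For general $k$, fix $\gamma_1,\dots,\gamma_k$ for which the conditional probability is at most $Z_k/|H|$, and apply (F3). ∎

As a first consequence we recover a form of the Gowers trick [Go, NP].

**Corollary 5.** *If $|B|>|H|/D(H)$, then $H$ is a product of four conjugates of $B$.*

*Proof.* Take $\Gamma=\operatorname{Inn}H$. Then
$$Z_2=1+\sum_{\chi\neq1}\frac{(\chi(1)^2p(\chi))^2}{\chi(1)^2}\le1+\frac{Z_1^2}{D(H)^2}<2 .$$
Apply Lemma 4 and (F2). ∎

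In the next two sections $A$ is the set in Proposition 2. Call a subset of $G$ *reachable* if it lies in a skew product of boundedly many copies of $A$, where the bound is absolute. Translates, conjugates and bounded products of reachable sets are reachable. We must show that $G$ is reachable.

## 5. Proposition 2 for groups of Lie type

As in [GLPS, §5], we pass to an additive group of matrices.

**Lemma 6.** *Let $a\ne b$, and let $n=a+b$ exceed a suitable absolute constant. Let $\mathrm{SL}_a(q)\times\mathrm{SL}_b(q)$ act by $x\mapsto gxh^{-1}$ on the additive group $U$ of $a\times b$ matrices over $\mathbb F_q$. If $B\subseteq U$ and $|B|\ge q^{n^2/8}$, then $U$ is a sum of $34$ images of $B$.*

*Proof.* Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. The characters of $U$ are $\chi_\xi(x)=\psi(\operatorname{tr}\xi x)$, where $\xi$ runs over the $b\times a$ matrices. Let $y$ be the difference of two independent uniform elements of $B$, and put
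$$\varphi(\xi)=\mathbb E\chi_\xi(y)=\big|\mathbb E_{x\in B}\,\chi_\xi(x)\big|^2\ge0.$$

Let $\xi$ have rank $s\ge1$. In Lemma 4, $p(\chi_\xi)$ is the mean of $\varphi$ over the orbit of $\xi$. This orbit consists of all matrices of rank $s$. Indeed, if $a<b$, then $\mathrm{SL}_a$ is transitive on the possible kernels and $\mathrm{SL}_b$ is transitive on independent $s$-tuples; if $a>b$, transpose. So $p(\chi_\xi)$ is the mean of $\varphi(h\xi g)$ over invertible $g$ and $h$.

Now let $g$ and $h$ be uniform among *all* $a\times a$ and $b\times b$ matrices. Each is invertible with probability more than $1/4$. Since $\varphi\ge0$,
$$p(\chi_\xi)\le16\,\mathbb E\,\psi(\operatorname{tr}h\xi gy)=16\Pr[\xi gy=0]=16\,\mathbb E\,q^{-s\operatorname{rank}y}.$$
The first equality comes from averaging over $h$. The second holds because the linear map $g\mapsto\xi gy$ has rank $s\cdot\operatorname{rank}y$.

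At most $q^{rn}$ matrices have rank at most $r$, since such a matrix factors through $\mathbb F_q^{\lfloor r\rfloor}$. Hence
$$\Pr[\operatorname{rank}y\le n/16]\le q^{n^2/16}/|B|\le q^{-n^2/16}\le q^{-sn/16}.$$
It follows that $p(\chi_\xi)\le32q^{-sn/16}$. For large $n$,
$$Z_{17}\le1+32^{17}\sum_{s\ge1}q^{sn}q^{-17sn/16}<2 .$$
Apply Lemma 4 and (F2). ∎

*Proof of Proposition 2 for groups of Lie type.* Let $r_0$ be a large absolute constant, and put $\eta_0=\min\{1/3000,\ c/(2r_0)\}$. If $G$ has rank at most $r_0$, then (Deg) and Corollary 5 finish the proof.

Otherwise $G$ is classical. Let $H$ be the central quotient of $\mathrm{SL}_n(q)$ given by (Nik). Then $n$ is large, $|G|\le q^{200n^2}$, and it suffices to reach $H$. Put $a=\lfloor(n-1)/2\rfloor$ and $b=n-a$. Consider the subgroups
$$U=\begin{pmatrix}I_a&*\\0&I_b\end{pmatrix},\qquad V=\begin{pmatrix}I_a&0\\ *&I_b\end{pmatrix}.$$
They have order at least $q^{n^2/5}$, and they embed in $H$ and in $\mathrm{PSL}_n(q)$.

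By (F1), a translate of $A$ meets $U$ in at least $|U||G|^{-\eta_0}\ge q^{n^2/8}$ elements. Conjugation by block diagonal matrices induces the action in Lemma 6. So $U$ is reachable, and likewise so is $V$.

Let $g\in\mathrm{SL}_n(q)$. Its first $a$ columns have rank $a$, so left multiplication by an element of $U$ makes its top left block invertible. Left multiplication by an element of $V$ then clears the block below. The resulting matrix normalises $U$. Consequently
$$gUg^{-1}\subseteq W:=UVUVU .$$
The image of $W$ in $\mathrm{PSL}_n(q)$ therefore contains a union of classes of size at least $|U|\ge|\mathrm{PSL}_n(q)|^{1/5}$. By (LS), the reachable set $W^{t(1/5)}\subseteq H$ maps onto $\mathrm{PSL}_n(q)$, so it has at least $|H|/n$ elements. By (Deg), $D(H)>n$ for large $n$. Corollary 5 now shows that $H$ is reachable. ∎

## 6. Proposition 2 for alternating groups

Let $\lambda$ be a Young diagram with $k\ge2$ boxes. Let $\chi_\lambda$ be the corresponding character of $\operatorname{Sym}(k)$, and let $d=\chi_\lambda(1)$. Repeatedly remove from $\lambda$ its first row or its first column, whichever is longer (the row, in case of a tie). Let $m_1,m_2,\dots$ be the lengths of the strips removed, and put
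$$j=k-m_1,\qquad\Delta=\prod_i(k/m_i)^{m_i}.$$
The number $\Delta$ is a crude relative of the virtual degree of [LaSh]; see also the slicings of [TT].

**Lemma 7.** *We have $d\ge2^{j/2}$ and $\Delta\le d^8$.*

*Proof.* Suppose that $\lambda$ has $T$ nonempty antidiagonals. Filling them in turn, each in any order, produces standard tableaux. Since $u!\ge2^{u-1}$, we get $d\ge2^{k-T}$. Take a box $(u,v)$ with $u+v-1=T$. If $u=1$ or $v=1$, then $T\le m_1$, so $k-T\ge j$. Otherwise $k\ge uv\ge2T-2$, so $k-T\ge(k-2)/2\ge j/2$. This proves the first inequality.

Removing a first row or column does not change the other hook lengths. So the hook lengths in the $i$th strip are at most $2m_i$. In the first strip they are $u+\ell_u\le u2^{\ell_u}$ for $u=1,\dots,m_1$, where the $\ell_u$ are nonnegative integers with sum $j$. The hook length formula gives
$$d\ge\frac{k!}{2^jm_1!\prod_{i\ge2}(2m_i)^{m_i}}\ge\frac{\Delta}{(4e)^j}.$$
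The second step uses $\log(k!/m_1!)\ge\int_{m_1}^k\log x\,dx$. Finally, $(4e)^j\le2^{7j/2}\le d^7$. ∎

Call a random permutation of $k$ points *spread* if, for every $s$, it takes prescribed values at any $s$ given points with probability at most $k^{-39s/40}$. Call a nonempty set spread if its uniform random element is spread.

**Lemma 8.** *If $k$ is large and $B\subseteq\operatorname{Alt}(k)$ is spread, then $\operatorname{Alt}(k)$ is a product of $24$ conjugates of $B$ by elements of $\operatorname{Sym}(k)$.*

*Proof.* Apply Lemma 4 with $H=\operatorname{Sym}(k)$ and $\Gamma=\operatorname{Inn}H$. Conditioning on $a$ and $\gamma$ shows that $\sigma$ is spread.

Fix $\lambda$. Restoring a first row adds a horizontal strip to a diagram, and restoring a first column adds a vertical strip. By Pieri's rule, $\chi_\lambda$ is therefore a constituent of a character $\Theta$ induced from a linear character of $\prod_i\operatorname{Sym}(m_i)$.

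Let $F(\sigma)$ count the colourings of the $k$ points that use each colour $i$ exactly $m_i$ times and are constant on the cycles of $\sigma$. This is the number of cosets fixed by $\sigma$, so $|\Theta(\sigma)|\le F(\sigma)$. By Lemma 4, *every* irreducible character has nonnegative mean at $\sigma$. Hence
$$\mathbb E\chi_\lambda(\sigma)\le\mathbb E\Theta(\sigma)\le\mathbb EF(\sigma).$$

Give a point of colour $i$ the weight $w_i=(m_i/k)^{1/32}$, and weight a colouring by the product of the weights of its points. Each colouring counted by $F(\sigma)$ has weight $\Delta^{-1/32}$. Summing over all colourings that are constant on the cycles $C$ of $\sigma$, including its fixed points, gives
$$\Delta^{-1/32}F(\sigma)\le\prod_C\sum_iw_i^{|C|}\le\prod_C\big(1+jk^{-|C|/32}\big).$$
To check the last step, put $\ell=|C|$. If $\ell\ge32$, then $\sum_iw_i^\ell\le1$. If $\ell<32$, use $w_1^\ell\le1$ and $w_i^\ell\le m_ik^{-\ell/32}$ for $i\ge2$.

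Expand the last product and take expectations. Any given disjoint cycles of total length $s$ all occur in $\sigma$ with probability at most $k^{-39s/40}$. There are at most $k^\ell$ possible cycles of length $\ell$. So, for $k$ larger than an absolute constant,
$$\Delta^{-1/32}\,\mathbb EF(\sigma)\le\prod_{\ell\ge1}\big(1+jk^{-\ell/32-39\ell/40}\big)^{k^\ell}\le\exp\Big(j\sum_{\ell\ge1}k^{-\ell/160}\Big)\le2^{j/8}.$$
By Lemma 7, $\mathbb E\chi_\lambda(\sigma)\le d^{1/4}d^{1/4}$. That is, $p(\chi_\lambda)\le d^{-1/2}$.

Two diagrams have $j=0$. At most $2^j$ diagrams have a given $j\ge1$, since $j$ has at most $2^{j-1}$ partitions. Thus
$$Z_{12}\le\sum_\lambda\chi_\lambda(1)^{-4}\le2+\sum_{j\ge1}2^j4^{-j}=3 .$$
So some product of $12$ conjugates of $B$ has at least $k!/3>|\operatorname{Alt}(k)|/2$ elements. It lies in $\operatorname{Alt}(k)$, and (F2) finishes the proof. ∎

*Proof of Proposition 2 for $G=\operatorname{Alt}(n)$.* As in [GLPS, §4], we pass to a spread subset and then multiply three pointwise stabilisers. Permutations act on the left, and $n$ is large.

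Put $R=n^{39/40}$. Choose $I\subseteq\{1,\dots,n-2\}$ and $g\in G$ to maximise $|gA\cap\operatorname{Alt}(I)|\,R^{-|I|}$. Write $B=gA\cap\operatorname{Alt}(I)$ and $k=|I|$. The elements of $B$ with prescribed values on a set $J\subseteq I$ lie in one left coset of $\operatorname{Alt}(I\setminus J)$. By maximality there are at most $R^{-|J|}|B|$ of them. So $B$ is spread in $\operatorname{Alt}(I)$.

Comparison with $I=\{1,\dots,n-2\}$, using (F1), gives
$$n^{k/40}\ge|B|R^{-k}\ge n^{-\eta_0n}\,\tfrac12(n-2)!\,R^{-(n-2)}=n^{(1/40-\eta_0-o(1))n}.$$
Hence $k\ge3n/4$. At least two points lie outside $I$, so every $\operatorname{Sym}(I)$-conjugate of $B$ is a $G$-conjugate. By Lemma 8, $\operatorname{Alt}(I)$ is reachable.

Take disjoint sets $J_1,J_2,J_3$ of size $n-k\le n/4$. Their pointwise stabilisers $G_1,G_2,G_3$ in $G$ are conjugates of $\operatorname{Alt}(I)$, so it suffices to show that $G=G_1G_2G_3$. Given $h\in G$, let $J=\{x\in J_3:h(x)\in J_1\}$. Choose

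- $u_2\in G_2$ that agrees with $h$ on $J$ and fixes $J_3\setminus J$ pointwise;
- $u_1\in G_1$ that agrees with $h$ on $J_3\setminus J$.

Each requirement prescribes an injection on at most $n/2$ points, so an even permutation satisfies it. Now $u_1u_2$ agrees with $h$ on $J_3$, and so $h\in u_1u_2G_3$. ∎

Every sufficiently large simple group is alternating or of Lie type. This completes the proofs of Proposition 2 and Theorem A.

## 7. Supplement: proof of Theorem B

Only this section uses the following two results, which are also used for the exponent $3/2-\varepsilon$ in [GLPS]. For every $\theta>0$ there is $\delta>0$ such that, in every simple group $G$:

- if $1\le m\le|G|^\delta$, then at most $m^\theta$ classes have size at most $m$ [LSS, Proposition 2.1 and Lemma 2.3];
- if $C$ is a class, $A$ is a subset and $|C|,|A|\le|G|^\delta$, then $|CA|\ge|C|^{1-\theta}|A|$ [DMP, Theorem 1.1].

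*Proof of Theorem B.* Fix an integer $t\ge\max\{8,4/\varepsilon\}$, and put $N=|A|$. Call a class *small* if its size is at most $N^{t^2}$. By Theorem A, we may assume that $\log N/\log|G|$ is as small as we please in terms of $t$. Apply the two results above with $\theta=t^{-3}$. There are at most $N^{1/t}$ small classes, and each small class $C$ satisfies $|CA|\ge|C|N^{1-1/t}$.

We extract clusters from $A$ by the standard ball-growing procedure (compare [Aw]). Start with $A'=A$. While $A'\neq\emptyset$, pick $a\in A'$ and put
$$B_i=\{x\in A':|(a^{-1}x)^G|\le N^{ti}\}.$$
Since $1\le|B_0|\le|B_t|\le N$, some $i<t$ satisfies $|B_{i+1}|\le N^{1/t}|B_i|$. Declare $B_i$ a cluster with centre $a$, and delete $B_{i+1}$ from $A'$. The clusters have total size at least $N^{1-1/t}$. Class size is submultiplicative, so $|(x^{-1}y)^G|>N^t$ whenever $x$ and $y$ lie in different clusters.

Let $g\in G$ be uniform, and let $B$ be a cluster with centre $a$. Some small class $C$ satisfies $|a^{-1}B\cap C|\ge N^{-1/t}|B|$. Each element of $CA$ lies in $(a^{-1}B)^gA$ with probability at least $|a^{-1}B\cap C|/|C|$. Therefore
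$$\mathbb E|BgA|\ge|B|N^{1-2/t}.$$

If $x,y$ lie in different clusters and $u,v\in A$, then $xgu=ygv$ means that $(x^{-1}y)^g=uv^{-1}$. This has probability at most $N^{-t}$. Summing over the clusters and subtracting these coincidences gives
$$\mathbb E|AgA|\ge N^{2-3/t}-N^{4-t}\ge N^{2-4/t}.$$
The last step holds because $N^{2-3/t}-N^{2-4/t}\ge2^{1/t}-1\ge2^{4-t}\ge N^{4-t}$. Since $|AgA|=|AA^{g^{-1}}|$, the theorem follows. ∎
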